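\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Banach lattice versions of Zippin's embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Banach spaces embed into a Banach lattice with separable dual. This is shown to hold for every space with separable dual whose weak$^*$ null trees of height $n$ have $O(n^\alpha)$-unconditional branches, for some $\alpha<1/2$. In particular, the Gowers--Maurey space embeds into such a lattice, so a Banach lattice which does not contain $C[0,1]$ may have a subspace without unconditional basic sequences. The exponent $1/2$ is optimal, even for reflexive spaces.
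\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Recall that every infinite dimensional subspace of an order continuous Banach lattice contains an unconditional basic sequence (\cite{FJT}, \cite[Theorem 1.c.9]{LT2}). The proof rests on the Kade\v{c}--Pe\l czy\'nski dichotomy, which is also a basic tool in the study of strictly singular operators on Banach lattices.

Flores, L\'opez-Abad and Tradacete \cite{FLT} used this dichotomy to compare lattice strictly singular and disjointly strictly singular operators. They proved that the two classes agree when every weakly null sequence in the range has an unconditional subsequence, and that in several cases an order continuous lattice structure on the range can replace this assumption. A proof that the classes always agree, for real scalars, has recently been proposed by Ma \cite{Ma}. In this note we turn to the structural problem behind the arguments of \cite{FLT}: how much unconditionality does a Banach lattice impose on its subspaces?

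Some restriction is needed, since the lattice $C[0,1]$ contains every separable Banach space. It is natural to exclude this space or, more strongly, to ask that the dual be separable. The simplest such lattices which need not be order continuous are the AM-spaces with separable dual. They are isomorphic to spaces $C(K)$ with $K$ countable \cite{Ben}, and hence are saturated with copies of $c_0$. This suggests the following.

\begin{question}\label{q1}
Let $E$ be a Banach lattice which does not contain $C[0,1]$, or even has separable dual. Does every infinite dimensional subspace of $E$ contain an unconditional basic sequence?
\end{question}

A theorem of Zippin \cite{Zip} says that every Banach space with separable dual embeds into a space with a shrinking basis. The lattice version of this problem is:

\begin{question}\label{q2}
Which Banach spaces embed into a Banach lattice with separable dual?
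\end{question}

Factorization through lattices not containing $C[0,1]$ was studied by Ghoussoub and Johnson \cite{GJ}; see also Talagrand's example \cite{Tal}. The closest earlier answer to Question \ref{q2} that we know of is due to Johnson and Zheng \cite{JZ1,JZ2}, and it produces an order continuous lattice.

\begin{theorem}[Johnson--Zheng]\label{JZ}
Let $X$ have separable dual. If every normalized weak$^*$ null tree of infinite height in $X^*$ has an unconditional branch, then $X$ embeds into a space with a shrinking unconditional basis.
\end{theorem}

We show that, once order continuity is given up, the branches may be very far from unconditional. Let $\kappa_n(X)$ be the unconditionality constant that can be achieved along branches of weak$^*$ null trees of height $n$ (Definition \ref{defkappa}). \emph{If $X^*$ is separable and $\kappa_n(X)=O(n^\alpha)$ for some $\alpha<1/2$, then $X$ embeds almost isometrically into Banach lattices with separable dual} (Theorem \ref{main}). The lattice can be taken $r$-convex for any given $r<\infty$, and its dual has an unconditional basis of atoms.

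This applies to the hereditarily indecomposable space of Gowers and Maurey, so Question \ref{q1} has a negative answer (Corollary \ref{GM}). It also applies to the space of compact operators on $\ell_2$, and to every separable space with modulus of convexity or of smoothness of power type $2$ (Corollary \ref{examples}).

Moreover, the exponent cannot be improved. \emph{There is a reflexive space $X$ with $\kappa_n(X)=O(\sqrt n)$ such that every Banach lattice containing $X$ contains $C[0,1]$} (Theorem \ref{sharp}). Together, these results identify the pairs $1<p\le q<\infty$ for which upper $\ell_p$ and lower $\ell_q$ estimates guarantee an embedding into a lattice with separable dual: they are those with $1/p-1/q<1/2$ (Corollary \ref{threshold}).

The difficulty in the main theorem is that conditional estimates come from cancellation, which is lost when one takes moduli. To keep the cancellation, we replace each functional on $X$ by a random functional with the same mean, in the spirit of Maurey's empirical method. The random functionals take values in a fixed countable set and depend continuously on a compact parameter, and this makes the dual of the resulting lattice separable. The sampling error is a quadratic variation, which explains the exponent $1/2$.

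All spaces are real, and embeddings are linear isomorphic embeddings. We write $B_X$ for the closed unit ball and $p'$ for the exponent conjugate to $p$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the variables involved. A finite dimensional decomposition (FDD) has \emph{upper $\ell_p$ and lower $\ell_q$ estimates} if
$$\Big(\sum\|x_k\|^q\Big)^{1/q}\lesssim\Big\|\sum x_k\Big\|\lesssim\Big(\sum\|x_k\|^p\Big)^{1/p}$$
for all finite block sequences. If $1<p\le q<\infty$, such an FDD is shrinking and boundedly complete. Our reference for Banach lattices is \cite{LT2}.

\section{Main results}

We begin with the constants that measure asymptotic unconditionality. A \emph{tree of height $n$} in $X^*$ is a bounded family $(y_s)$ indexed by the sequences $s$ of positive integers of length $1,\dots,n$. It is \emph{weak$^*$ null} if $(y_{s\cat m})_m$ is weak$^*$ null for every $s$ of length $0,\dots,n-1$. Its \emph{branches} are the sequences $(y_{s|1},\dots,y_{s|n})$ with $s\in\N^n$.

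\begin{definition}\label{defkappa}
Let $\kappa_n(X)$ be the infimum of the constants $C$ such that every weak$^*$ null tree of height $n$ in $X^*$ has a branch $(y_1,\dots,y_n)$ with
\begin{equation}\label{branch}
\max_{\pm}\Big\|\sum_{i=1}^n\pm y_i\Big\|\le C\Big\|\sum_{i=1}^n y_i\Big\|+1.
\end{equation}
\end{definition}

By rescaling the tree, the term $1$ can be replaced by any positive number. Hence the order of growth of $\kappa_n(X)$ is an isomorphic invariant.

\begin{proposition}\label{estimates}
Let $X$ be a Banach space and $1<p\le q<\infty$.
\begin{enumerate}
\item If $X$ is a quotient of $Z$, then $\kappa_n(X)\le\kappa_n(Z)$.
\item If $X$ has a shrinking FDD, with projections $P_I$ for intervals $I\subset\N$, then
$$\kappa_n(X)\le\sup\Big\|\sum_{k=1}^n\pm P_{I_k}\Big\|,$$
where the supremum is over all signs and all finite intervals $I_1<\dots<I_n$.
\item If $X$ has an FDD with upper $\ell_p$ and lower $\ell_q$ estimates, then $\kappa_n(X)\lesssim n^{1/p-1/q}$.
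\item The same bound holds if $X$ has an equivalent norm with modulus of smoothness of power type $p$ and one with modulus of convexity of power type $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The adjoint of the quotient map is a weak$^*$ continuous isometry.

(2): Every weak$^*$ null tree has a branch $(y_k)$ for which there are finite intervals $I_1<\dots<I_n$ with $y_k'=P_{I_k}^*y_k$ as close to $y_k$ as we wish. Now use $\sum\pm y_k'=(\sum\pm P_{I_k})^*\sum y_k'$.

(3): This follows from (2) and H\"older's inequality.

(4): The space $X$ is reflexive. Its dual has an equivalent norm $\|\cdot\|_1$ which is smooth of power type $q'$, and an equivalent norm $\|\cdot\|_2$ which is convex of power type $p'$. By the inequalities characterizing such norms \cite{Xu}, there are $c,C>0$ such that, for every $y\in X^*$ and every weakly null sequence $(h_m)$ in $X^*$,
\begin{align*}
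\|y\pm h_m\|_1^{q'}&\le\|y\|_1^{q'}+C\|h_m\|_1^{q'}+o(1),\\
\|y+h_m\|_2^{p'}&\ge\|y\|_2^{p'}+c\|h_m\|_2^{p'}-o(1).
\end{align*}
Choosing the nodes one at a time, we find a branch for which, up to arbitrarily small additive errors,
$$\max_\pm\Big\|\sum\pm y_i\Big\|\lesssim\Big(\sum\|y_i\|^{q'}\Big)^{1/q'}\quad\text{and}\quad\Big(\sum\|y_i\|^{p'}\Big)^{1/p'}\lesssim\Big\|\sum y_i\Big\|.$$
Since $1/q'-1/p'=1/p-1/q$, H\"older's inequality gives the result.
\end{proof}

For the next two lemmas we assume that $X^*$ is separable and that
\begin{equation}\label{dini}
\sum_{l=0}^\infty 2^{-l}\kappa_{2^l}(X)^2<\infty.
\end{equation}
This holds if $\kappa_n(X)=O(n^\alpha)$ with $\alpha<1/2$. We also fix a dense sequence $(x_m)_{m\ge1}$ in $B_X$.

The first lemma expands every functional as a series with small quadratic variation. It plays the role of the blocking arguments in \cite{JZ1,OS}. If $z=(z_n)_{n\ge0}$ is a norm convergent sequence in $X^*$ and $I\subset\N=\{1,2,\dots\}$ is a finite or infinite interval, we write
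$$z_\infty=\lim_n z_n,\qquad z_I=\sum_{n\in I}(z_n-z_{n-1}).$$

\begin{lemma}\label{expansion}
There is a set $N$ of sequences $z=(z_n)_{n\ge0}$ in $B_{X^*}$, all with $z_0=0$, which has the following properties.
\begin{enumerate}
\item[(a)] Each set $D_n=\{z_n:z\in N\}$ is finite, and $N$ is closed in the product of the discrete spaces $D_n$.
\item[(b)] Every $z\in N$ converges in norm, and $\{z_\infty:z\in N\}=B_{X^*}$.
\item[(c)] $|(z_{n+1}-z_n)(x_m)|\le2^{m-n}$ for all $z\in N$ and $m,n\ge1$.
\item[(d)] There is a function $\gamma$, with $\gamma(\delta)\to0$ as $\delta\to0$, such that
$$\Big(\sum_{I\in\cA}z_I(x)^2\Big)^{1/2}\le\gamma(\delta)\|x\|\qquad(x\in X)$$
whenever $z\in N$ and $\cA$ is a finite family of disjoint intervals with $\|z_I\|\le\delta$ for all $I\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm $|y|_*=\sum_m2^{-m}|y(x_m)|$ induces the weak$^*$ topology on bounded subsets of $X^*$. Let $(v_j)$ be norm dense in $B_{X^*}$.

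Let $n=2^l$ and $0\le k\le n$. Call a sequence $(y_1,\dots,y_k)$ in $2B_{X^*}$ \emph{$n$-good} if every weak$^*$ null tree of height $n-k$ in $2B_{X^*}$ has a branch $(y_{k+1},\dots,y_n)$ such that \eqref{branch} holds with $C=\kappa_n(X)+1$. For $k=n$ this just means that \eqref{branch} holds. The empty sequence is $n$-good.

If $\tau$ is $n$-good and has length less than $n$, then $\tau\cat y$ is $n$-good for all $y\in2B_{X^*}$ with $|y|_*$ small enough. Otherwise there would be a weak$^*$ null sequence $(y_m)$ in $2B_{X^*}$ with no $\tau\cat y_m$ being $n$-good. Placing above each $y_m$ a tree that witnesses this, we would see that $\tau$ is not $n$-good.

For every sequence $\sigma=(z_0,\dots,z_n)$ in $B_{X^*}$ with $n\ge1$, choose $0<\eta(\sigma)\le2^{-n}$ so small that each $y\in B_{X^*}$ with $|y-z_n|_*\le\eta(\sigma)$ satisfies:
\begin{enumerate}
\item[(i)] $\|y-v_j\|\ge\|z_n-v_j\|-2^{-n}$ for $j\le n$;
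\item[(ii)] if $1\le l\le i_0<\dots<i_k=n$, $0\le k<2^l$, and the sequence $(z_{i_1}-z_{i_0},\dots,z_{i_k}-z_{i_{k-1}})$ is $2^l$-good, then it remains $2^l$-good when $y-z_n$ is appended.
\end{enumerate}
This is possible because the norm is weak$^*$ lower semicontinuous and there are only finitely many conditions. Consider the weak$^*$ compact sets
$$K(\sigma)=\{y\in B_{X^*}:|y-z_k|_*\le\eta(z_0,\dots,z_k)\text{ for }1\le k\le n\},$$
with $K(\sigma)=B_{X^*}$ when $n=0$.

We build a finitely branching tree with root $(0)$. Given a node $\sigma$, the sets $\{y:|y-w|_*<\eta(\sigma\cat w)\}$, for $w\in K(\sigma)$, cover $K(\sigma)$. Choose a finite subcover, and let the corresponding sequences $\sigma\cat w$ be the immediate successors of $\sigma$. Then $K(\sigma)$ is the union of the sets $K(\sigma\cat w)$. Let $N$ be the set of infinite branches of this tree. Property (a) is clear.

For $z\in N$ and $j>n\ge1$ we have $z_j\in K(z_0,\dots,z_n)$, so
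\begin{equation}\label{close}
|z_j-z_n|_*\le\eta(z_0,\dots,z_n)\le2^{-n}.
\end{equation}
This gives (c), and shows that $(z_n)$ has a weak$^*$ limit $z_\infty$, which lies in every $K(z_0,\dots,z_n)$. By (i), $\limsup_n\|z_n-v_j\|\le\|z_\infty-v_j\|$ for all $j$. Taking $v_j$ close to $z_\infty$, we get convergence in norm. Each $y\in B_{X^*}$ lies in all the sets $K(z_0,\dots,z_n)$ along some branch $z$, and then $y=z_\infty$. This proves (b).

To prove (d), put $b_l=2\kappa_{2^l}(X)+3$ and fix $z\in N$ and $x\in B_X$. Let $l\le i_0<\dots<i_{2^l}$. If $l\ge1$, then (ii) and \eqref{close} show inductively that the sequence of the $2^l$ increments $z_{i_k}-z_{i_{k-1}}$ is $2^l$-good. Their sum has norm at most $2$, so
\begin{equation}\label{dyadic}
\sum_{k=1}^{2^l}|(z_{i_k}-z_{i_{k-1}})(x)|\le b_l.
\end{equation}
For $l=0$ this inequality is trivial.

Now take $n$ disjoint finite intervals $I_1,\dots,I_n$, and let $L$ be least with $2^L>2n$. By filling the gaps and adding intervals at the end, we include them in a partition of an initial segment of $\N$ into $2^L-1$ consecutive intervals. For $l<L$, the intervals in positions $2^l,\dots,2^{l+1}-1$ all lie to the right of $2^l-1\ge l$, so \eqref{dyadic} applies to them. Therefore
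$$\sum_{k=1}^n|z_{I_k}(x)|\le W_n:=\sum_{2^l\le2n}b_l.$$
Passing to the limit, we may also allow an infinite interval. Thus, for a family $\cA$ as in (d), the $n$-th largest of the numbers $|z_I(x)|$ is at most $\min(\delta,W_n/n)$.

By the Cauchy--Schwarz inequality, $W_n^2\lesssim\sqrt n\sum_{2^l\le2n}2^{-l/2}b_l^2$. Hence, by \eqref{dini},
$$\sum_n\frac{W_n^2}{n^2}\lesssim\sum_l2^{-l/2}b_l^2\sum_{n\ge2^{l-1}}n^{-3/2}\lesssim\sum_l2^{-l}b_l^2<\infty.$$
So we can take $\gamma(\delta)=\big(\sum_n\min(\delta,W_n/n)^2\big)^{1/2}$.
\end{proof}

The set $N$ is compact and metrizable. The key step is to replace $z_\infty$ by a random finite sum, without losing continuity in $z$.

\begin{lemma}\label{sampling}
Let $2\le r<\infty$ and $\varepsilon>0$. There are a countable set $D\subset X^*$, a probability space $(\Omega,\Prob)$ and a measurable map $(z,\omega)\mapsto F_z(\omega)$ from $N\times\Omega$ to $D$ with the following properties. For every $x\in X$, the random variables $F_z(x):\omega\mapsto\langle F_z(\omega),x\rangle$ satisfy:
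\begin{enumerate}
\item[(a)] $\Ex F_z(x)=z_\infty(x)$ and $\|F_z(x)-z_\infty(x)\|_{L_r}\le\varepsilon\|x\|$ for all $z\in N$;
\item[(b)] the map $z\mapsto F_z(x)$ is continuous from $N$ to $L_r(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_r$ be the upper Khintchine constant in $L_r$. Choose positive numbers $\delta_j\downarrow0$ with $B_r\sum_{j\ge1}2^j\gamma(\delta_j)\le\varepsilon$. Let $D$ be the set of finite integer combinations of elements of $\bigcup_nD_n$.

Fix $z\in N$ and put $d_n=z_n-z_{n-1}$. We define families $\cA_j$ of disjoint intervals, starting with $\cA_0=\{\N\}$. To obtain $\cA_j$, scan each $I\in\cA_{j-1}$ from left to right. Let $m$ be the first point of $I$ not yet treated. If $\|d_m\|>\delta_j$, skip $m$. Otherwise, put into $\cA_j$ the longest interval $I'\subset I$ with left endpoint $m$ such that
$$\|z_{[m,n]}\|\le\delta_j\quad\text{for all }n\in I',$$
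and continue after $I'$. For $j\ge1$ the following hold.
\begin{enumerate}
\item Each $I\in\cA_j$ is contained in a member of $\cA_{j-1}$, and $\|z_I\|\le\delta_j$.
\item The terms $z_0,\dots,z_n$ determine whether $n$ lies in a member of $\cA_j$, and also the left endpoint of that member.
\item If $n$ lies in a member of $\cA_j$, then $\|d_n\|\le2\delta_j$.
\item The family $\cA_j$ contains an infinite interval $[m_j,\infty)$. In particular, it is finite.
\end{enumerate}
The first three are immediate from the construction. For (4), suppose that the scan of the infinite member of $\cA_{j-1}$ produced no infinite interval. Then it would restart at arbitrarily large points $m$. This is impossible, since $\sup_{n\ge m}\|z_{[m,n]}\|\to0$ as $m\to\infty$.

Let $(\rho_{j,m})_{j,m\ge1}$ be independent symmetric signs on a probability space $\Omega$, the same for all $z$. Put $\xi_n^0=1$ and
$$\xi_n^j=\begin{cases}(1+\rho_{j,\min I})\,\xi_n^{j-1}&\text{if }n\in I\in\cA_j,\\ \xi_n^{j-1}&\text{if $n$ lies in no member of $\cA_j$.}\end{cases}$$
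Thus at step $j$ each interval of $\cA_j$ is either erased or doubled. We have $0\le\xi_n^j\le2^j$, and by (1), $\xi_n^j$ is constant in $n$ on each member of $\cA_j$. By (4), the series
$$F_z^j=\sum_n\xi_n^jd_n$$
converges in norm at every point of $\Omega$. Moreover, $F_z^0=z_\infty$ and
$$F_z^j(x)-F_z^{j-1}(x)=\sum_{I\in\cA_j}\rho_{j,\min I}\,\xi_{\min I}^{j-1}\,z_I(x).$$
The signs $\rho_{j,m}$ are independent of the variables $\xi_n^{j-1}$. So this difference has mean zero, and Khintchine's inequality, applied conditionally, together with Lemma \ref{expansion}(d) gives
\begin{equation}\label{increment}
\|F_z^j(x)-F_z^{j-1}(x)\|_{L_r}\le B_r2^{j-1}\gamma(\delta_j)\|x\|.
\end{equation}

The points $m_j$ depend only on $z$. Hence, almost surely, $\rho_{j,m_j}=-1$ for some $j$. In that case $\xi_n^i=0$ for all $i\ge j$ and $n\ge m_j$. For each of the finitely many $n<m_j$, the sequence $(\xi_n^id_n)_i$ is eventually constant by (3). Consequently, $(F_z^j)_j$ is almost surely eventually equal to an element of $D$. We call this element $F_z$, and put $F_z=0$ on the exceptional set.

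By (2), each $F_z^j(x)$ is jointly measurable in $(z,\omega)$. Since $(x_m)$ separates the points of $X^*$, the map $F$ is measurable too. By \eqref{increment}, $F_z^j(x)\to F_z(x)$ in $L_r$, uniformly in $z$, and (a) holds.

It remains to check (b). By (2), the term $\xi_n^jd_n(x_m)$ is a locally constant $L_r$-valued function of $z$. By Lemma \ref{expansion}(c), it is bounded by $2^{j+m-n+1}$ for $n\ge2$. So $z\mapsto F_z^j(x_m)$ is continuous, and so is the uniform limit $z\mapsto F_z(x_m)$. Since $\sup_z\|F_z(x)\|_{L_r}\le(1+\varepsilon)\|x\|$, continuity extends to every $x\in X$.
\end{proof}

We can now prove the embedding theorem.

\begin{theorem}\label{main}
Let $X$ be a Banach space with separable dual such that
$$\sum_{l=0}^\infty2^{-l}\kappa_{2^l}(X)^2<\infty.$$
For every $2\le r<\infty$ and $\varepsilon>0$ there are an $r$-convex Banach lattice $E$ with separable dual and an operator $J:X\to E$ with
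$$\|x\|\le\|Jx\|\le(1+\varepsilon)\|x\|\qquad(x\in X).$$
Moreover, $E^*$ has a $1$-unconditional basis consisting of atoms.
\end{theorem}

\begin{proof}
Take $D$ and $F$ from Lemma \ref{sampling}, and remove from $D$ the points $d$ such that $\Prob(F_z=d)=0$ for all $z$. Let $E$ be the space of functions $f:D\to\R$ for which $z\mapsto f\circ F_z$ is a continuous map from $N$ to $L_r(\Omega)$. Give it the pointwise order and the norm
$$\|f\|=\max_{z\in N}\|f\circ F_z\|_{L_r}.$$
The evaluations $\operatorname{ev}_d(f)=f(d)$ are bounded. So a Cauchy sequence in $E$ converges pointwise on $D$, and its limit in $C(N;L_r)$ is induced by the pointwise limit. Thus $E$ is lattice isometric to a closed sublattice of $C(N;L_r)$. In particular, it is an $r$-convex Banach lattice.

Define $(Jx)(d)=d(x)$. By Lemma \ref{sampling} and Lemma \ref{expansion}(b), $Jx\in E$ and
$$\|x\|=\sup_{z\in N}|\Ex F_z(x)|\le\|Jx\|\le(1+\varepsilon)\|x\|.$$

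To determine $E^*$ we use the separation argument of Pietsch's domination theorem. Let $\phi\in B_{E^*}$. Given $f_1,\dots,f_k\in E$, choose $\lambda$ in the unit ball of $\ell_{r'}^k$ norming the vector $(\phi(f_i))_i\in\ell_r^k$. Then
$$\sum_i|\phi(f_i)|^r\le\Big\|\sum_i\lambda_if_i\Big\|^r\le\max_{z\in N}\sum_i\|f_i\circ F_z\|_{L_r}^r.$$
Hence the continuous functions
$$z\longmapsto\sum_i\big(\|f_i\circ F_z\|_{L_r}^r-|\phi(f_i)|^r\big)$$
form a convex cone in $C(N)$ which contains no strictly negative function. By the Hahn--Banach theorem, there is a probability measure $\nu$ on $N$ for which they all have nonnegative integral. Putting $w(d)=\int_N\Prob(F_z=d)\,d\nu(z)$, we obtain
$$|\phi(f)|^r\le\sum_{d\in D}w(d)|f(d)|^r\le\|f\|^r\qquad(f\in E).$$

So $\phi$ is the composition of the natural contraction $E\to\ell_r(D,w)$ with a bounded functional on $\ell_r(D,w)$. As $1<r<\infty$, the latter is a norm limit of finitely supported functionals. It follows that $E^*$ is the closed linear span of the countable set $\{\operatorname{ev}_d:d\in D\}$.

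Finally, each nonzero $\operatorname{ev}_d$ is a lattice homomorphism, and hence an atom of $E^*$. Two atoms are either proportional or disjoint. Choosing one from each proportionality class gives the required basis.
\end{proof}

As a first consequence, we answer Question \ref{q1}.

\begin{corollary}\label{GM}
The Gowers--Maurey space, and each of its quotients, embeds into a Banach lattice with separable dual. In particular, there is a Banach lattice with separable dual which has a hereditarily indecomposable subspace, and this subspace contains no unconditional basic sequence.
\end{corollary}

\begin{proof}
The space $X$ constructed in \cite{GM} is reflexive and hereditarily indecomposable. It has a basis such that
$$\sum_{k=1}^n\|P_{I_k}x\|\le\log_2(n+1)\|x\|$$
for all $x\in X$ and all intervals $I_1<\dots<I_n$. By Proposition \ref{estimates}, $\kappa_n\le\log_2(n+1)$ for $X$ and for its quotients. Apply Theorem \ref{main}.
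\end{proof}

Notice that such a subspace contains no almost disjoint normalized sequence, and that every operator from it into an order continuous lattice, such as $L_1(\mu)$, is strictly singular. So a separable dual is no substitute for order continuity in the Kade\v{c}--Pe\l czy\'nski method. Also, Theorem \ref{main} cannot be extended to $r=\infty$, since AM-spaces with separable dual are saturated with copies of $c_0$.

\begin{corollary}\label{examples}
Each of the following spaces embeds into a Banach lattice with separable dual.
\begin{enumerate}
\item The space $\mathcal K(\ell_2)$ of compact operators on $\ell_2$, and each of its quotients.
\item Every separable space which has an equivalent norm with modulus of smoothness of power type $p$, and one with modulus of convexity of power type $q$, where $1/p-1/q<1/2$.
\item Every separable space whose modulus of convexity or modulus of smoothness is of power type $2$.
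\end{enumerate}
\end{corollary}

\begin{proof}
(1): Let $p_m$ be the projection onto the first $m$ coordinates of $\ell_2$. The maps $A\mapsto p_mAp_m$ are the partial sum projections of a shrinking FDD of $\mathcal K(\ell_2)$. An operator $\sum_{k\le n}\pm P_{I_k}$ multiplies the $(i,j)$ entry of a matrix by $\lambda_{\max(i,j)}$. Here $\lambda$ takes the values $0,\pm1$ and is constant on each member of a partition of $\N$ into at most $2n+1$ intervals.

Let $\Lambda$ be the diagonal operator defined by $\lambda$, and let $\Delta$ be the block upper triangular truncation for this partition. Then
$$\Big(\sum_{k\le n}\pm P_{I_k}\Big)A=\Delta(A)\Lambda+\Lambda(A-\Delta(A)).$$
The dyadic splitting argument of \cite{KP} gives $\|\Delta\|\lesssim\log(n+1)$. Hence $\kappa_n\lesssim\log(n+1)$ by Proposition \ref{estimates}, and Theorem \ref{main} applies.

(2): Use Proposition \ref{estimates}(4) and Theorem \ref{main}.

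(3): The space is superreflexive, so by Pisier's renorming theorem \cite{Pis} the other modulus can be made of some power type. Thus (2) applies with $p=2$ and $q<\infty$, or with $q=2$ and $p>1$.
\end{proof}

By contrast, $\mathcal K(\ell_2)$ does not embed into any space with an unconditional basis \cite{KP}.

\section{Embeddings which force a copy of $C[0,1]$}

In this section we prove that the exponent $1/2$ is optimal. We will need the following theorem of Rosenthal \cite{Ros}.

\begin{theorem}\label{rosenthal}
Let $K$ be a compact metric space and $T:C(K)\to Y$ an operator into a Banach space. If $T^*(Y^*)$ is not separable, then $T$ is an isomorphism on a subspace isomorphic to $C[0,1]$.
\end{theorem}

Fix $2<q<\infty$ and define $p\in(1,2)$ by
\begin{equation}\label{critical}
\frac1p-\frac1q=\frac12,\qquad\text{that is,}\qquad\frac1{p'}+\frac1q=\frac12.
\end{equation}
Our example is a James type space on a tree whose nodes record their history, as in the coding of Maurey and Rosenthal \cite{MR}. The lower $\ell_q$ estimate is imposed as in \cite{OS}.

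Let $\cT$ be the set of nonempty finite sequences $t=((n_1,a_1),\dots,(n_k,a_k))$, where $n_i\in\N$ and the $a_i$ are positive dyadic rationals. We order $\cT$ by extension, and call $a_t=a_k$ the \emph{weight} of $t$. A \emph{segment} is a nonempty set of the form $\sigma=\{t:t'\preceq t\preceq t''\}$, and $a(\sigma)=\sum_{t\in\sigma}a_t$.

Enumerate $\cT$ so that every node comes after its predecessors. Intervals in $\cT$ will refer to this enumeration. The intersection of a segment with an interval, or with another segment, is a segment or is empty. For $x\in c_{00}(\cT)$ put
$$\|x\|_0=\sup_\sigma\,a(\sigma)^{-1/p'}\Big|\sum_{t\in\sigma}a_t^{1/p'}x(t)\Big|,\qquad\|x\|=\sup_{I_1<\dots<I_k}\Big(\sum_{i=1}^k\|P_{I_i}x\|_0^q\Big)^{1/q}.$$
Let $X_q$ be the completion of $c_{00}(\cT)$ under $\|\cdot\|$. The unit vectors $(e_t)$ form a normalized bimonotone basis of $X_q$.

\begin{lemma}\label{Xq}
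The basis of $X_q$ has upper $\ell_p$ and lower $\ell_q$ estimates. Hence $X_q$ is reflexive and $\kappa_n(X_q)\lesssim\sqrt n$.
\end{lemma}

\begin{proof}
The lower estimate follows from the definition of the norm. Let $x=\sum x_j$, where the $x_j$ are supported on successive intervals $R_j$. For every segment $\sigma$,
$$\Big|\sum_{t\in\sigma}a_t^{1/p'}x(t)\Big|\le\sum_ja(\sigma\cap R_j)^{1/p'}\|x_j\|_0\le a(\sigma)^{1/p'}\Big(\sum_j\|x_j\|_0^p\Big)^{1/p}.$$
So $\|\cdot\|_0$ has an upper $\ell_p$ estimate with constant $1$.

Now consider intervals $I_1<\dots<I_k$. Those which meet at most one $R_j$ contribute at most $(\sum\|x_j\|^q)^{1/q}$ to $(\sum_i\|P_{I_i}x\|_0^q)^{1/q}$. Each $R_j$ meets at most two of the remaining intervals, so these contribute at most $(2\sum\|x_j\|^p)^{1/p}$. Thus $\|x\|\le3(\sum\|x_j\|^p)^{1/p}$. The bound on $\kappa_n$ follows from Proposition \ref{estimates}(3).
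\end{proof}

Suppose from now on that a Banach lattice $E$ contains an isomorphic copy of $X_q$, which we identify with $X_q$. Implicit constants may depend on $q$ and on this embedding. For $f_1,\dots,f_m\in E$ and independent symmetric signs $\rho_i$, Khintchine's inequality and the functional calculus give
\begin{equation}\label{khintchine}
\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_E\le\sqrt2\,\Ex\Big\|\sum_i\rho_if_i\Big\|_E.
\end{equation}

\begin{lemma}\label{square}
With moduli and square functions taken in $E$, the following hold.
\begin{enumerate}
\item[(a)] For every $s\in\cT\cup\{\emptyset\}$ and every weight $a$,
$$\lim_{m\to\infty}\Big\|\frac1m\sum_{n=1}^m|e_{s\cat(n,a)}|\Big\|_E=0.$$
\item[(b)] If $t_1\prec\dots\prec t_m$ form a segment, with weights $a_j$ such that $\sum a_j\le2$, then
$$\Big\|\Big(\sum_{j=1}^ma_j^{2/q}e_{t_j}^2\Big)^{1/2}\Big\|_E\lesssim1.$$
\end{enumerate}
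\end{lemma}

\begin{proof}
(a): A segment contains at most one of the nodes $s\cat(n,a)$. Hence $\|\sum_{n\le m}\pm e_{s\cat(n,a)}\|\le m^{1/q}$ in $X_q$. By the Cauchy--Schwarz inequality and \eqref{khintchine}, the norm in (a) is $\lesssim m^{1/q-1/2}$.

(b): We use the L\'evy--Ciesielski expansion of Brownian motion, with signs in place of Gaussian variables. Let $(h_i)$ be the orthonormal Haar basis of $L_2[0,2]$. For every interval $\Delta\subset[0,2]$,
\begin{equation}\label{haar}
\sum_i\Big|\int_\Delta h_i\Big|\lesssim|\Delta|^{1/2}.
\end{equation}
Indeed, among the nonconstant Haar functions with support of a given length $\lambda$, at most two have nonzero integral over $\Delta$. Each of these integrals is at most $\lambda^{-1/2}\min(\lambda,|\Delta|)$ in modulus, and we sum over dyadic $\lambda$. The constant function contributes at most $|\Delta|^{1/2}$.

Let $\Delta_1,\dots,\Delta_m$ be consecutive intervals of lengths $a_1,\dots,a_m$, starting at $0$, and put
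$$f_i=\sum_{j=1}^m\Big(a_j^{-1/2}\int_{\Delta_j}h_i\Big)a_j^{1/q}e_{t_j}.$$
Only finitely many $f_i$ are nonzero, because the weights are dyadic. The functions $a_j^{-1/2}1_{\Delta_j}$ are orthonormal, so Parseval's identity gives
$$\Big(\sum_if_i^2\Big)^{1/2}=\Big(\sum_ja_j^{2/q}e_{t_j}^2\Big)^{1/2}.$$
By \eqref{khintchine}, it suffices to bound $x=\sum_i\rho_if_i$ in $X_q$ for an arbitrary choice of signs.

By \eqref{critical}, $a_j^{1/p'}x(t_j)=\sum_i\rho_i\int_{\Delta_j}h_i$. Let $I$ be an interval in $\cT$, let $\sigma$ be a segment, and put $\sigma'=\sigma\cap I\cap\{t_1,\dots,t_m\}$. If $\sigma'$ is nonempty, then the $\Delta_j$ with $t_j\in\sigma'$ make up an interval of length $a(\sigma')$. So \eqref{haar} gives
$$a(\sigma)^{-1/p'}\Big|\sum_{t\in\sigma'}a_t^{1/p'}x(t)\Big|\lesssim a(\sigma')^{1/2-1/p'}=a(\sigma')^{1/q}.$$
Therefore $\|P_Ix\|_0^q\lesssim\sum_{t_j\in I}a_j$. Summing over disjoint intervals, we get $\|x\|\lesssim1$.
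\end{proof}

\begin{theorem}\label{sharp}
For every $2<q<\infty$, the space $X_q$ is reflexive and satisfies $\kappa_n(X_q)=O(\sqrt n)$, and every Banach lattice which contains $X_q$ contains $C[0,1]$.
\end{theorem}

\begin{proof}
The first two assertions are in Lemma \ref{Xq}. Suppose that $E$ contains $X_q$ but not $C[0,1]$.

Choose positive numbers $c_t$ with $\sum c_t<\infty$, and let $u=\sum c_t|e_t|$. In the principal ideal generated by $u$, with its order unit norm, take the closed sublattice generated by $u$ and the vectors $e_t$. By Kakutani's theorem we can identify it with $C(K)$, for a compact metric space $K$. Let $T:C(K)\to E$ be the inclusion, which is a lattice homomorphism.

By Theorem \ref{rosenthal}, $T^*(E^*)$ is a separable space of measures. Choose positive $\phi_n\in B_{E^*}$ whose images are dense in the image of the positive part of $B_{E^*}$, and let $\phi_0=\sum_{n\ge1}2^{-n}\phi_n$. Every measure in $T^*(E^*)$ is absolutely continuous with respect to $T^*\phi_0$. Thus, by dominated convergence,
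\begin{equation}\label{weaknull}
g_j,v\in C(K)_+,\quad\phi_0(g_j)\to0\quad\Longrightarrow\quad g_j\wedge v\to0\text{ weakly in }E.
\end{equation}

Let $Q_j=\{i2^{-j}:1\le i\le2^j\}$ and $H_0=\{\emptyset\}$. We choose integers $n_j$ inductively, and set
$$H_j=\{s\cat(n_j,a):s\in H_{j-1},\ a\in Q_j\},\qquad g_j=\sum_{t\in H_j}a_t^{-1/p'}|e_t|.$$
Since $H_{j-1}$ and $Q_j$ are finite, Lemma \ref{square}(a) allows us to choose $n_j$ so that $\phi_0(g_j)\le1/j$.

Let $C_1$ be such that every functional of norm at most $2$ on $X_q$ extends to a functional of norm at most $C_1$ on $E$. Fix $M\in\N$. By \eqref{weaknull} and Mazur's theorem, we can successively choose consecutive finite intervals $I_1<\dots<I_M$ of $\N$, starting at $1$, and numbers $\pi_j\ge0$ with $\sum_{j\in I_k}\pi_j=1$, such that
\begin{equation}\label{mazur}
\Big\|\sum_{j\in I_k}\pi_j\big(g_j\wedge\sqrt M\,v_k\big)\Big\|_E\le\frac1{2C_1},\qquad\text{where }v_k=\sum_{j<\min I_k}g_j.
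\end{equation}
Put $m=\max I_M$. For $j\le m$, let $a_j$ be the least element of $Q_j$ with $a_j\ge\pi_j/M$. Then $a_j\le\pi_j/M+2^{-j}$, so $\sum a_j\le2$. The nodes
$$t_j=((n_1,a_1),\dots,(n_j,a_j))\in H_j\qquad(j\le m)$$
form a segment, and $f_j:=a_j^{-1/p'}|e_{t_j}|\le g_j$.

The functional $x\mapsto\sum_ja_j^{1/p'}x(t_j)$ has norm at most $2$ on $X_q$. Taking the modulus of an extension, we get a positive $\psi\in E^*$ with
$$\|\psi\|\le C_1,\qquad\psi(f_j)\ge1\quad(j\le m).$$
Now put $S_0=0$ and
$$S_k=\Big(\frac1M\sum_{j\le\max I_k}\pi_jf_j^2\Big)^{1/2}\qquad(1\le k\le M).$$
Then $S_{k-1}\le v_k$. Moreover, $1-2/p'=2/q$ by \eqref{critical}, so $S_M\le(\sum a_j^{2/q}e_{t_j}^2)^{1/2}$. By Lemma \ref{square}(b), $\|S_M\|_E\le C_2$ for a constant $C_2$ independent of $M$.

On the other hand, by the concavity of the square root, pointwise on $K$,
\begin{align*}
S_k&=\Big(\sum_{j\in I_k}\pi_j\big(S_{k-1}^2+f_j^2/M\big)\Big)^{1/2}\ge\sum_{j\in I_k}\pi_j\big(S_{k-1}\vee M^{-1/2}f_j\big)\\
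&=S_{k-1}+M^{-1/2}\sum_{j\in I_k}\pi_j\big(f_j-f_j\wedge\sqrt M\,S_{k-1}\big)\\
&\ge S_{k-1}+M^{-1/2}\sum_{j\in I_k}\pi_j\big(f_j-g_j\wedge\sqrt M\,v_k\big).
\end{align*}
Applying $\psi$ and using \eqref{mazur}, we get $\psi(S_k)\ge\psi(S_{k-1})+1/(2\sqrt M)$. Hence
$$\frac{\sqrt M}2\le\psi(S_M)\le C_1C_2,$$
which is false for large $M$.
\end{proof}

By \cite{AMRT}, a Banach lattice which contains $C[0,1]$ as a subspace also contains it as a sublattice, so the copy in Theorem \ref{sharp} can be taken to be a sublattice. Combining our two theorems, we obtain the exact range of exponents for the lattice version of Zippin's theorem.

\begin{corollary}\label{threshold}
Let $1<p\le q<\infty$, and let $\mathcal C_{p,q}$ be the class of Banach spaces having an FDD with upper $\ell_p$ and lower $\ell_q$ estimates. The following are equivalent.
\begin{enumerate}
\item[(a)] $1/p-1/q<1/2$.
\item[(b)] Every space in $\mathcal C_{p,q}$ embeds into a Banach lattice with separable dual.
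\item[(c)] Every space in $\mathcal C_{p,q}$ embeds into a Banach lattice not containing $C[0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) implies (b) by Proposition \ref{estimates}(3) and Theorem \ref{main}, and (b) clearly implies (c). If (a) fails, then $q>2$, and the exponent $p_0$ given by $1/p_0=1/2+1/q$ satisfies $p_0\ge p$. By Lemma \ref{Xq}, $X_q\in\mathcal C_{p_0,q}\subset\mathcal C_{p,q}$. So (c) fails, by Theorem \ref{sharp}.
\end{proof}

By \cite{OS}, the same equivalence holds for the class of separable reflexive spaces with the corresponding estimates along branches of weakly null trees, since these are exactly the subspaces of the members of $\mathcal C_{p,q}$.

These results settle Question \ref{q2} in terms of the power growth of $\kappa_n$, but they do not characterize the individual spaces that embed. For instance, $C(\omega^\omega)$ is itself a lattice with separable dual, and trees of differences of Dirac measures show that its constants $\kappa_n$ grow linearly. There is also a logarithmic gap between Theorems \ref{main} and \ref{sharp}, which we leave open.

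\begin{question}
Does every Banach space $X$ with separable dual and $\kappa_n(X)=o(\sqrt n)$ embed into a Banach lattice with separable dual?
\end{question}

\end{document}
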